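\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A short proof of Klartag's rates\\ for geometric symmetrizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Klartag states that $cn\log\frac1\eps$ Minkowski
symmetrizations bring any convex body in $\RR^n$ within $\eps$ of a
Euclidean ball. We give a short proof, with an explicit constant, which
needs neither the ``$5n$ symmetrizations'' theorem nor a Jackson type
theorem. The expansion of the support function in spherical harmonics is
cut at degree $n$. The low degrees become uniformly small, the high degrees
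become exponentially small in $L_2$, and a net argument finishes the proof.
We also deduce Klartag's bound $cn^4\log^2\frac1\eps$ for Steiner
symmetrization, using only textbook convexity.
\end{abstract}

\section{Introduction}

Let $n\ge2$. We write $D$ for the Euclidean unit ball of $\RR^n$ and
$\sigma$ for the uniform probability measure on $S^{n-1}$. A convex body
$K\subset\RR^n$ has support function
$h_K(x)=\max_{z\in K}\langle x,z\rangle$ and half mean width
$M^*(K)=\int_{S^{n-1}}h_K\,d\sigma$. For $u\in S^{n-1}$, let $\pi_u$ be the
reflection in $u^\perp$. Minkowski symmetrization in direction $u$ replaces
$K$ by
$$\tau_u(K)=\tfrac12\big(K+\pi_u(K)\big).$$
It replaces $h_K$ by $\frac12(h_K+h_K\circ\pi_u)$, so it does not change
$M^*(K)$. Steiner symmetrization in direction $u$ slides each chord of $K$
parallel to $u$ along its line, until its midpoint is in $u^\perp$. The
result is a convex body $S_u(K)$ of the same volume.

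Bourgain, Lindenstrauss and Milman \cite{BLM} showed that for
$n>n_0(\eps)$, a convex body is $\eps$-close to a ball after
$cn\log n+c(\eps)n$ random Minkowski symmetrizations. Klartag \cite{K1}
then showed that $5n$ symmetrizations achieve
$\eps=c|\log\log n|/\sqrt{\log n}$. Building on this, he proved in
\cite{K2} the following theorem, which covers all $n$ and $\eps$.

\begin{theorem}\label{minkowski}
For every convex body $K\subset\RR^n$ and every $0<\eps<\frac12$, some
sequence of at most $cn\log\frac1\eps$ Minkowski symmetrizations takes $K$
to a body $\tilde K$ with
$$(1-\eps)M^*(K)D\subset\tilde K\subset(1+\eps)M^*(K)D.$$
Here $c>0$ is a universal constant.
\end{theorem}

The purpose of this note is to give a simpler proof. It yields the bound
$(24\log_2\frac1\eps+88)\,n$.

We keep the random process of \cite{K1,K2}, which symmetrizes along all the
vectors of independent random orthonormal bases. We also keep the formula
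from \cite{K2} for its effect on the $L_2$ norm of a spherical harmonic,
which we derive below from Schur's lemma. (The use of spherical harmonics
is traced in \cite{K2} to a method of Diaconis.) The difference lies in the
passage to the uniform norm. In \cite{K2}, the theorem of \cite{K1} is used
to make the Lipschitz constant of $h_K$ bounded. The Jackson type theorem of
Newman and Shapiro \cite{NS} then replaces $h_K$ by a polynomial of degree
about $n/\eps$, and each harmonic of this polynomial is estimated uniformly
by means of two lemmas on binomial coefficients.

Our observation is that above degree $n$ no uniform estimate is needed.
Each random basis reduces the $L_2$ norm of the entire tail by a factor
exponential in $n$. After $c\log\frac1\eps$ bases, the set where the tail
exceeds $\eps$ is therefore too small to contain a cap of radius $\eps$.
The support function is then almost constant on an $\eps$-net, and
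convexity makes it almost constant everywhere. This last step, familiar
from Milman's proof of Dvoretzky's theorem (see \cite{MS}), requires no
prior bound on the Lipschitz constant.

Simple arguments were already known when the dependence on the dimension is
not at issue. Marckert and Renault \cite{MR} treat the plane. Coupier and
Davydov \cite{CD} obtain exponential convergence in each fixed dimension by
comparing the $L_2$ and uniform norms of a Lipschitz function. Our Lemma
\ref{net} is a close relative of their comparison. They apply it to all of
$h_K-M^*(K)$, which loses a power of the dimension, whereas we apply it to
the tail alone.

\medskip
The second result of \cite{K2} concerns Steiner symmetrization.

\begin{theorem}\label{steiner}
For every convex body $K\subset\RR^n$ with $\Vol(K)=\Vol(rD)$ and every
$0<\eps<\frac12$, some sequence of at most $cn^4\log^2\frac1\eps$ Steiner
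symmetrizations takes $K$ to a body $\tilde K$ with
$$(1-\eps)rD\subset\tilde K\subset(1+\eps)rD.$$
Here $c>0$ is a universal constant.
\end{theorem}

We deduce it from Theorem \ref{minkowski} by the iteration of \cite{K2}.
The two outside results used there, an inequality of Bokowski and Heil
\cite{BH} and the isomorphic theorem of Klartag and Milman \cite{KM}, are
replaced by weaker statements with short proofs. The letters $c,C$ stand
for positive universal constants, which may change from line to line.

\section{Background on spherical harmonics}

Let $\PP_k$ be the space of homogeneous polynomials of degree $k$ on
$\RR^n$, which has dimension $\binom{n+k-1}{k}$. Let $\HH_k\subset\PP_k$
consist of the harmonic ones, viewed also as functions on $S^{n-1}$, and put
$N_k=\dim\HH_k$. All norms of functions are taken on $(S^{n-1},\sigma)$. We
use three classical facts; see \cite[Chapter 1]{DX} and
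\cite[Section IV.2]{SW}.
\begin{enumerate}
\item[(i)] $L_2(S^{n-1})$ is the orthogonal sum of the spaces $\HH_k$,
$k\ge0$. Each of them is invariant and irreducible under $O(n)$.
\item[(ii)] $\PP_k=\HH_k\oplus|x|^2\PP_{k-2}$ for $k\ge2$. Consequently
$N_k=\binom{n+k-2}{k}+\binom{n+k-3}{k-1}$.
\item[(iii)] $\|f\|_\infty\le\sqrt{N_k}\,\|f\|_2$ for $f\in\HH_k$.
\end{enumerate}
Our estimates are expressed through the increasing sequence
$$w_k=\Big(1+\frac nk\Big)^k,\qquad k\ge1.$$
For $1\le k\le n$ it satisfies
\begin{equation}\label{weights}
w_k>n,\qquad w_k\ge2^k,\qquad N_k\le\binom{n+k}{k}\le e^kw_k\le w_k^3.
\end{equation}

\section{Decay of the $L_2$ norm}

Symmetrizing a body along each vector of an orthonormal basis
$u_1,\dots,u_n$ acts on its support function by the operator
$$Pf(x)=2^{-n}\sum_{\xi\in\{\pm1\}^n}
f\Big(\sum_{i=1}^n\xi_i\langle x,u_i\rangle u_i\Big).$$
This is the orthogonal projection of $L_2(S^{n-1})$ onto the functions that
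are even in each coordinate $x_i=\langle x,u_i\rangle$. It fixes the
constants and maps each $\HH_k$ into itself. By a random basis we mean one
distributed according to the Haar measure of $O(n)$. The next statement is
a form of \cite[Proposition 3.2]{K2}.

\begin{proposition}\label{decay}
Let $A=P_T\cdots P_1$, where $P_1,\dots,P_T$ are the projections given by
independent random bases. If $k\ge1$ and $f\in L_2(S^{n-1})$ is orthogonal
to $\HH_0,\dots,\HH_{k-1}$, then
$$\EE\|Af\|_2\le w_k^{-T/12}\,\|f\|_2.$$
\end{proposition}

\begin{proof}
Let $P$ be given by a random basis, and let $j\ge1$. The symmetric operator
$\EE P$ on $\HH_j$ commutes with $O(n)$, so its eigenspaces are invariant.
By (i), it is a scalar $\lambda_j$. Thus for $g\in\HH_j$,
\begin{equation}\label{schur}
\EE\|Pg\|_2^2=\EE\langle Pg,g\rangle=\lambda_j\|g\|_2^2.
\end{equation}
Taking traces shows that $\lambda_jN_j$ is the rank of $P$ on $\HH_j$. We
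claim that
\begin{equation}\label{eigenvalue}
\lambda_j\le w_j^{-1/6}.
\end{equation}
For odd $j$ the rank is zero, since $Pg$ is an even function. Let $j=2l$.
The members of $\PP_j$ that are even in each coordinate are the homogeneous
polynomials of degree $l$ in $x_1^2,\dots,x_n^2$. Sign changes preserve
both summands in (ii), so the rank is
$\binom{n+l-1}{l}-\binom{n+l-2}{l-1}=\binom{n+l-2}{l}$. For $n\ge3$ we get
$$\lambda_j\le\frac{\binom{n+l-2}{l}}{\binom{n+j-2}{j}}
=\prod_{i=l+1}^{j}\frac{i}{n-2+i}
\le\Big(1+\frac{n-2}{j}\Big)^{-j/2}\le w_j^{-1/6},$$
because $(1+\frac{n-2}j)^3\ge1+\frac{3(n-2)}j\ge1+\frac nj$. For $n=2$ we
have $\lambda_j=\frac12\le e^{-1/3}\le w_j^{-1/6}$. This proves
(\ref{eigenvalue}).

Now write $f=\sum_{j\ge k}f_j$ with $f_j\in\HH_j$. By orthogonality and $T$
applications of (\ref{schur}),
$$\big(\EE\|Af\|_2\big)^2\le\EE\|Af\|_2^2
=\sum_{j\ge k}\lambda_j^T\|f_j\|_2^2\le w_k^{-T/6}\|f\|_2^2,$$
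where we used (\ref{eigenvalue}) and the monotonicity of $w_j$.
\end{proof}

\section{Passage to the uniform norm}

\begin{lemma}\label{net}
Let $0<\delta\le\frac13$ and let $K\subset\RR^n$ be a convex body. Suppose
that $h_K=1+f+g$ on $S^{n-1}$, where $f,g$ are continuous and
$$\|f\|_\infty+\delta^{-n}\|g\|_2\le\delta.$$
Then $(1-3\delta)D\subset K\subset(1+3\delta)D$.
\end{lemma}

\begin{proof}
By the usual volume comparison, $S^{n-1}$ has a $\delta$-net of at most
$(3/\delta)^n\le\delta^{-2n}$ points. Hence for every $x\in S^{n-1}$, the
cap $\{y\in S^{n-1}:|y-x|\le\delta\}$ has measure at least $\delta^{2n}$.
This cap must contain a point $y$ with $|g(y)|\le\delta^{-n}\|g\|_2$, and
at that point $|h_K(y)-1|\le\delta$.

Put $R=\max_{S^{n-1}}h_K=\max_{z\in K}|z|$. Since $h_K$ is $R$-Lipschitz,
$$|h_K(x)-1|\le\delta+\delta R\qquad\text{for all }x\in S^{n-1}.$$
At a maximum point of $h_K$ this gives
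$R\le\frac{1+\delta}{1-\delta}\le2$. Therefore $|h_K-1|\le3\delta$ on the
whole sphere.
\end{proof}

\section{Proof of the Minkowski symmetrization theorem}

\begin{proof}[Proof of Theorem \ref{minkowski}]
Normalize so that $M^*(K)=1$. After $n$ symmetrizations along a fixed
orthonormal basis we may assume that $K=-K$. Let $h=h_K$. If $t\theta\in K$
with $t>0$ and $|\theta|=1$, then
$h(x)\ge t|\langle x,\theta\rangle|\ge t\langle x,\theta\rangle^2$ on the
sphere, and integration gives $1\ge t/n$. Hence
$\|h\|_2\le\|h\|_\infty\le n$. Decompose
$$h=1+h_1+\dots+h_n+g,$$
where $h_k\in\HH_k$ and $g$ is orthogonal to $\HH_0,\dots,\HH_n$. All the
terms are continuous and have $L_2$ norm at most $n$.

Set $\delta=\eps/3$, $m=\lceil2\log_2\frac1\delta\rceil$ and $T=12(m+3)$.
Symmetrize $K$ along $T$ independent random bases. In the notation of
Proposition \ref{decay}, the resulting body $\tilde K$ has support function
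$$Ah=1+\sum_{k=1}^nAh_k+Ag.$$
For $1\le k\le n$, fact (iii), Proposition \ref{decay} and (\ref{weights})
give
$$\EE\|Ah_k\|_\infty\le w_k^{3/2}\cdot w_k^{-(m+3)}\cdot n
\le w_k^{-m}\le2^{-km}\le\delta^{2k}.$$
For the tail, Proposition \ref{decay} with $k=n$ gives
$$\EE\|Ag\|_2\le w_n^{-(m+3)}\cdot n\le2^{-nm}\le\delta^{2n}.$$
Since $n\ge2$ and $\delta<\frac16$, it follows that
\begin{equation}\label{final}
\EE\Big[\,\Big\|\sum_{k=1}^nAh_k\Big\|_\infty+\delta^{-n}\|Ag\|_2\Big]
\le\frac{\delta^2}{1-\delta^2}+\delta^n\le3\delta^2<\delta.
\end{equation}
So for some choice of the bases Lemma \ref{net} applies, and
$(1-\eps)D\subset\tilde K\subset(1+\eps)D$. The number of symmetrizations
is
$$(T+1)n\le\Big(24\log_2\frac1\eps+88\Big)n\le112\,n\log_2\frac1\eps,$$
as required.
\end{proof}

\noindent\emph{Remarks.}
\begin{enumerate}
\item By (\ref{final}) and Markov's inequality, the random bases succeed
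with probability at least $1-\eps$.
\item For a fixed $\eps$ we recover the conclusion of \cite{K1} that a
number of symmetrizations linear in $n$ is enough, though not the
constant $5$.
\end{enumerate}

\section{Consequences for Steiner symmetrization}

Both symmetrizations are monotone with respect to inclusion. Moreover
$S_u(K)\subset\tau_u(K)$, since each chord of $S_u(K)$ parallel to $u$ is
the Minkowski average of a chord of $K$ and its reflection. Hence the
result of a sequence of Steiner symmetrizations lies inside the result of
the Minkowski symmetrizations in the same directions.

Let $R(K)=\max_{z\in K}|z|$. By the preceding paragraph, Theorem
\ref{minkowski} allows us to lower $R(K)$ almost to $M^*(K)$ by Steiner
symmetrizations. The next lemma shows that this is a definite gain. With
$n^2$ in place of $9n^2$, it is the inequality from \cite{BH} that is used
in \cite{K2}.

\begin{lemma}\label{deficit}
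If $K$ is a convex body with $0\in K\subset D$, then
$$1-\frac{\Vol(K)}{\Vol(D)}\le9n^2\big(1-M^*(K)\big).$$
\end{lemma}

\begin{proof}
By Steiner's formula, $\Vol(K+tD)-\Vol(K)$ is a polynomial in $t\ge0$ whose
coefficients are monotone in $K$ (see \cite{S}). Hence
$\Vol(D)-\Vol(K)\le\Vol(D+tD)-\Vol(K+tD)$. Take $t=1/n$ and let $\rho$ be
the radial function of $K+tD$. In polar coordinates,
$$1-\frac{\Vol(K)}{\Vol(D)}\le
\int_{S^{n-1}}\big[(1+t)^n-\rho(u)^n\big]\,d\sigma(u).$$
Fix $u$ and put $q=1-h_K(u)$. It suffices to bound the integrand by
$9n^2q$. If $2q>t^2$, the integrand is at most $e<2en^2q$.

If $2q\le t^2$, pick $z\in K$ with $\langle z,u\rangle=1-q$. The squared
distance from $z$ to the line $\RR u$ is at most $1-(1-q)^2\le2q$. As
$z+tD\subset K+tD$,
$$\rho(u)\ge1-q+\sqrt{t^2-2q}\ge1-q+t-\frac{2q}t\ge1+t-3nq.$$
So the integrand is at most $n(1+t)^{n-1}\cdot3nq\le3en^2q\le9n^2q$.
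\end{proof}

A crude starting point is enough for the iteration. We use the same one as
Florentin and Segal \cite{FS}; the statement about ellipsoids in its proof
is \cite[Lemma 2.6]{KM}.

\begin{lemma}\label{start}
If $\Vol(K)=\Vol(D)$, then $2n$ Steiner symmetrizations take $K$ to a body
$\tilde K$ with $0\in\tilde K\subset\sqrt n\,D$.
\end{lemma}

\begin{proof}
After $n$ symmetrizations along an orthonormal basis, $K=-K$. John's
theorem (see \cite{S}) gives a centered ellipsoid $E$ with
$n^{-1/2}E\subset K\subset E$. Write $E=\{\phi\le r^2\}$, where $\phi$ is a
positive definite quadratic form of determinant $1$. Comparing volumes
shows that $r\le\sqrt n$.

Since $1$ lies between the extreme eigenvalues of $\phi$, there is a unit
vector $u$ with $\phi(u)=1$. Completing the square,
$$\phi(y+tu)=(t-\ell(y))^2+\psi(y)\qquad(y\in u^\perp,\ t\in\RR),$$
where $\ell$ is linear and $\psi$ is a positive definite form of
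determinant $1$ on $u^\perp$. Thus
$S_u(E)=\{y+tu:t^2+\psi(y)\le r^2\}$. Symmetrizations in directions
orthogonal to $u$ affect only $\psi$, so we may repeat the argument inside
$u^\perp$. After $n$ steps $E$ has become $rD$, and the same steps take $K$
into $rD$. The origin stays in the body throughout.
\end{proof}

\begin{proof}[Proof of Theorem \ref{steiner}]
We may assume that $\Vol(K)=\Vol(D)$ and, by Lemma \ref{start}, that
$0\in K\subset\sqrt n\,D$. Further Steiner symmetrizations preserve these
properties. We follow the quantity $s=\log R(K)\in[0,\frac12\log n]$.

Suppose that $s>0$, and put $\eta=\min\{1,ns\}/(36n^2)$. Lemma
\ref{deficit}, applied to $K/R(K)$, gives
$$1-\frac{M^*(K)}{R(K)}\ge\frac{1-e^{-ns}}{9n^2}\ge2\eta.$$
Apply Steiner symmetrizations in the directions provided by Theorem
\ref{minkowski} for accuracy $\eta$. The new body lies in the centered ball
of radius
$$(1+\eta)M^*(K)\le(1+\eta)(1-2\eta)R(K)\le e^{-\eta}R(K).$$
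Thus a round of at most $Cn\log\frac1\eta$ symmetrizations decreases $s$ by
at least $\eta$.

Repeat such rounds until $s\le\beta$, where $\beta=(\eps/2)^n/(2n)$. While
$s>1/n$ we have $\eta=1/(36n^2)$, so there are at most $Cn^2\log n$ rounds
of this kind, each of length at most $Cn\log n$. While $\beta<s\le1/n$,
each round multiplies $s$ by at most $1-\frac1{36n}$. There are at most
$Cn\log\frac1\beta$ rounds of this kind, each of length at most
$Cn\log\frac{36n}\beta$. Since $\log\frac{36n}\beta\le Cn\log\frac1\eps$,
the total number of symmetrizations is at most
$$2n+Cn^3\log^2n+Cn^4\log^2\frac1\eps\le cn^4\log^2\frac1\eps.$$

The final body satisfies $\tilde K\subset e^\beta D\subset(1+\eps)D$.
Suppose that $h_{\tilde K}(u)<1-\eps$ for some $u\in S^{n-1}$. Then the ball
of radius $\eps/2$ centered at $(1-\eps/2)u$ lies in $D$ and misses
$\tilde K$. As $\Vol(\tilde K)=\Vol(D)$, comparing volumes inside
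$e^\beta D$ gives
$$(\eps/2)^n\le e^{n\beta}-1<2n\beta=(\eps/2)^n,$$
a contradiction. Hence $(1-\eps)D\subset\tilde K$.
\end{proof}

\end{document}
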